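\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}
\newcommand{\mb}{\overline m}
\title{The bottom-quark loop in scalar and pseudoscalar Higgs boson production within the 2HDM: an all-order relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
At large $\tan\beta$ the gluon-fusion rates of the heavy 2HDM bosons $H$ and $A$ depend strongly on the bottom-quark loop. For $H$ this loop is known at three loops and its mass logarithms have been resummed. For $A$ it is known at two loops. We show that, at leading power in $m_b$ and to all orders in QCD, the two amplitudes differ only by a short-distance term. With the running quark mass, and after division by the gluon form factor, they have the same mass logarithms at every loop order. The relation is derived from the scalar factorization theorem and chiral symmetry, and it agrees with the exact two-loop results. It gives all six logarithmic terms of the three-loop $gg\to A$ amplitude in terms of the published scalar amplitude, leaving one constant undetermined. It also carries the scalar resummations over to $A$.
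\end{abstract}

\section{Introduction}

The Higgs boson observed at the LHC may belong to a larger scalar sector. The two-Higgs-doublet model (2HDM) adds a CP-even boson $H$, a CP-odd boson $A$ and a charged pair. The neutral bosons are produced mainly by gluon fusion and in association with $b$ quarks.

Obikhod and Petrenko \cite{OP} used SusHi \cite{SusHi} to compare these two mechanisms for masses of 300--1000 GeV. They studied $H\to\tau\tau$ at $\tan\beta=17$, and $A\to Zh$ and $H\to hh$ at $\tan\beta=2$. Associated production dominates in the first case and gluon fusion in the other two. The NNLO gluon-fusion terms in such a calculation come from the heavy-top limit, while the bottom loop is included only at NLO. With type-II couplings near alignment, this loop is enhanced over the top loop by $\tan^2\beta$. It is a leading source of uncertainty at large $\tan\beta$ \cite{Bag}, because it contains high powers of $\ln(M^2/m_b^2)$.

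Much has since been learned about the scalar amplitude. It is known at three loops \cite{HPU,CN}. Its leading logarithms \cite{LP}, next-to-leading logarithms \cite{AP} and third tower of logarithms \cite{LNSW} have been resummed. The last result uses a factorization theorem first developed for $h\to\gamma\gamma$ \cite{LN,LMNW}.

For the pseudoscalar, the best light-quark result we know of is the two-loop amplitude \cite{SDGZ,HK,ABDV}. Three-loop results assume a heavy quark \cite{PRS,Ahmed}, and \cite{CN} lists the pseudoscalar as future work. Spira, Djouadi, Graudenz and Zerwas \cite{SDGZ} observed that the large logarithms of the two-loop corrections coincide for $H$ and $A$, and attributed this to chiral symmetry. We turn their observation into an all-order statement and identify the term that breaks the equality.

We obtain the following results:
\begin{itemize}
\item an all-order formula for the difference of the two amplitudes, Eq.~(\ref{main});
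\item every mass logarithm of the three-loop $gg\to A$ amplitude, Eqs.~(\ref{three})--(\ref{delta});
\item the corresponding relation between the virtual parts of the cross sections, Eq.~(\ref{ratio}).
\end{itemize}

\section{Gluon-fusion cross section and form factors}

We work in QCD with $n_l=4$ massless quarks and a $b$ quark of pole mass $m$ and $\overline{\rm MS}$ mass $\mb(\mu)$. The Yukawa interaction is
\[
{\cal L}=-\frac{m}{v}\left(g_b^H H\,\bar bb+g_b^A A\,\bar b\,i\gamma_5 b\right).
\]
Let $\alpha_s=4\pi a$ be the $n_l$-flavour coupling, and let $a_5$ be the analogue of $a$ with $n_l+1$ flavours. For a boson $\phi=H,A$ of squared mass $s=M^2$, define
\[
L=\ln\frac{-s-i0}{m^2},\qquad L_h=\ln\frac{-s-i0}{\mu^2},\qquad L_m=\ln\frac{m^2}{\mu^2},\qquad L=L_h-L_m .
\]

Only gluons of equal helicity $\lambda$ contribute. We write their amplitude as
\[
{\cal M}_\phi=\eta_\phi\,\delta^{ab}\,\frac{\alpha_s}{\pi}\,\frac{s}{2v}\,g_b^\phi F_\phi .
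\]
The phases $\eta_\phi$, with $\eta_A/\eta_H=\pm i\lambda$, are fixed by the one-loop form factors. With $\tau_b=s/4m^2$ and $f=\arcsin^2\sqrt{\tau_b}$, these are
\begin{equation}\label{LO}
\begin{aligned}
F_H^{(0)}&=T_F\frac{\tau_b+(\tau_b-1)f}{\tau_b^2}\ \to\ \frac{T_Fm^2}{s}\,(4-L^2),\\
F_A^{(0)}&=T_F\frac{f}{\tau_b}\ \to\ -\frac{T_Fm^2}{s}\,L^2 .
\end{aligned}
\end{equation}
The arrows give the leading power for $m^2\ll s$. All relations between form factors below hold at this power. Unless stated otherwise, infrared poles are removed by $\overline{\rm MS}$ subtraction in the $n_l$-flavour theory.

In the notation of \cite{OP}, the hadronic cross section is
\begin{equation}\label{xs}
\sigma(pp\to\phi+X)=\sigma_0\Big[1+C\frac{\alpha_s}{\pi}+C_2\Big(\frac{\alpha_s}{\pi}\Big)^2+\dots\Big]\tau_\phi\frac{d{\cal L}^{gg}}{d\tau_\phi}+\sum_{ij}\Delta\sigma_{ij},
\end{equation}
\[
\sigma_0=\frac{G_F\alpha_s^2}{32\sqrt2\,\pi}\Big|\sum_{q=t,b}g_q^\phi F^{(0)}_{\phi,q}\Big|^2 .
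\]
Here $\tau_\phi$ is $M^2$ divided by the squared collider energy, and $\Delta\sigma_{ij}$ describes real emission. The coefficient $C$ requires two-loop form factors, and $C_2$ requires three-loop ones.

Our derivation uses two published results.

\medskip
\noindent{\bf (a) Factorization of the scalar amplitude} (\cite{LNSW}, Sections 2 and 3, building on \cite{LN,LMNW}). Let $\chi_j$ and ${\cal A}_j^i$ be the $b$-quark and transverse gluon fields collinear to gluon $j$, and let $\bar n_1$ be the light-like vector opposite to gluon 1. Three operators contribute:
\[
O_1=m\,{\cal A}_1^{ia}{\cal A}_2^{ia},\qquad
O_2(x)=\Big[\bar\chi_1\gamma_\perp^iT^a\frac{\slashed{\bar n}_1}{2}\chi_1\Big]_x{\cal A}_2^{ia},\qquad
O_3=\bar\chi_1\chi_2 .
\]
Here $x$ is the momentum fraction of the quark, and $O_2$ has a mirror image. In $O_3$ the two quarks turn into gluons by exchanging a soft quark. In $d=4-2\epsilon$ dimensions, before infrared subtraction,
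\begin{equation}\label{fact}
F_H^{\rm bare}=K_1S_1+4\int_0^1\frac{dx}{x}\Big(\bar K_2(x)S_2(x)-\lb\bar K_2(x)\rb\,\lb S_2(x)\rb\Big)+K_3T_3 .
\end{equation}
The hard coefficients $K_i$, called $H_i$ in \cite{LNSW}, depend on the scale $s$ only. They absorb our normalization and the Yukawa coupling. The functions $S_1$, $S_2$ and $T_3$ are low-energy matrix elements, $T_3$ being a cut-off convolution of two jet functions $J$ with a soft-quark function.

We have set $\bar K_2=x(1-x)K_2$. Both $K_2$ and $S_2$ are symmetric under $x\to1-x$. Double brackets denote the leading power for $x\to0$. At each order in $a$ and $\epsilon$, $\bar K_2$ and $S_2$ grow at most logarithmically at the endpoints. The refactorization condition
\begin{equation}\label{refac}
\lb\bar K_2(x)\rb=-K_3\,J(xs)
\end{equation}
holds before and after renormalization. Under renormalization, $O_1$ and $O_3$ are multiplied by constants, while $O_2$ mixes with itself and with $O_1$.

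\medskip
\noindent{\bf (b) The gluon form factor} \cite{WXYY}. Let ${\cal G}$ be the form factor of the $\overline{\rm MS}$ operator $\alpha_sG^a_{\mu\nu}G^{a\mu\nu}$ in the same theory, including massive $b$ loops. We factor out $\alpha_s$ as above and normalize to ${\cal G}=1+O(a)$. This form factor describes gluon fusion in the heavy-top limit. At leading power the operator matches onto ${\cal A}_1^{ia}{\cal A}_2^{ia}$, so that
\begin{equation}\label{G}
{\cal G}=C_G(a_5,L_h)\,U,\qquad C_G=1+a_5C_A\Big(\frac{\pi^2}{6}-L_h^2\Big)+O(a_5^2).
\end{equation}
The factor $U$ is the renormalized matrix element of this two-gluon operator, multiplied by $a_5/a$. It contains all the dependence on $m$. Since $O_1$ is $m$ times the same operator, the renormalized $S_1$ is proportional to $\mb(\mu)\,U$.

\section{Form factor and cross section calculations}

\subsection{The difference of the $H$ and $A$ amplitudes to all orders}

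\noindent{\bf Theorem.} \emph{At leading power in $m^2/s$ and to all orders in $\alpha_s$,}
\begin{equation}\label{main}
\boxed{\;F_H-F_A=\frac{4T_F\,\mb^2(\mu)}{s}\;\rho(a_5,L_h)\;{\cal G}\;}
\end{equation}
\emph{where the series $\rho$ does not depend on $m$. Its first terms are}
\begin{equation}\label{rho}
\rho=1+a_5\,(18C_F+6C_A-6C_FL_h)+O(a_5^2).
\end{equation}

The physical reason is a helicity selection rule. We split the Yukawa vertex into $\bar b_Lb_R$ and $\bar b_Rb_L$, in analogy with the self-dual splitting of the Higgs--gluon vertex in \cite{DGK}. Each piece creates a quark and an antiquark of one definite helicity. At long distances these can turn only into gluons with helicity of the same sign. The amplitude for the opposite sign, which is $(F_H-F_A)/2$, must therefore arise at short distances.

This picture is not yet a proof. The terms in (\ref{fact}) contain endpoint poles, which could multiply $O(\epsilon)$ violations of chiral symmetry. The derivation below removes these poles before it takes $\epsilon\to0$. We use the 't~Hooft--Veltman $\gamma_5$ with the finite renormalization of the pseudoscalar density given by Larin \cite{Larin}. External momenta $k_j$ and polarizations $\varepsilon_j$ are four-dimensional.

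\medskip
\noindent\emph{Step 1. The two amplitudes contain the same low-energy functions.}
Replacing $1$ by $i\gamma_5$ at the Higgs vertex changes neither the momentum regions nor their power counting. The operators therefore have the same field content as in (a), and only their spin structure has to be found.

Soft gluons couple through spin-independent Wilson lines. Hence the matrix element of ${\cal A}_j^i$ is proportional to $\varepsilon_j^i$, and only indices $i$ in the physical transverse plane contribute. All $(d-4)$-dimensional indices in a hard subgraph are then contracted. Its open Dirac string reduces to a four-dimensional matrix with an even number of $\gamma$ matrices.

The collinear projections and parity leave one structure for each operator. These are $O_2$ and $O_3$ with $i\gamma_5$ inserted, and $O_1$ with $\delta^{ij}$ replaced by $\epsilon_\perp^{ij}$.

The low-energy matrix elements do not contain the Higgs vertex, and the polarizations are their only transverse vectors. The chirality-flipping part of the quark matrix element is thus a scalar function times
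\[
\slashed k_1\slashed\varepsilon_1\quad\text{for }O_2,\qquad
\slashed k_1\slashed\varepsilon_1\slashed\varepsilon_2\slashed k_2\quad\text{for }O_3,
\]
and similarly with $1\leftrightarrow2$. For helicity $\lambda$ one has $\gamma_5\slashed k\slashed\varepsilon=\pm\lambda\,\slashed k\slashed\varepsilon$, with a fixed overall sign. Inserting $i\gamma_5$ therefore multiplies all these contributions by the same phase. It is the phase $\eta_A/\eta_H$, as the equal $L^2$ terms in (\ref{LO}) show.

For $x\to0$, the Higgs vertex lies inside the two-quark hard subgraph, and the remaining factor $J$ does not depend on it. So (\ref{refac}) also holds for $A$. We conclude that $F_A^{\rm bare}$ is given by (\ref{fact}) with the same $S_1$, $S_2$ and $T_3$, but with new hard coefficients $K_i^A$ in place of $K_i^H$.

\medskip
\noindent\emph{Step 2. The hard coefficients with external quarks agree in four dimensions.}
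A hat will denote a renormalized quantity before the limit $\epsilon\to0$.

The coefficients $K_2$ and $K_3$ are matched at zero quark mass. The Higgs vertex must then lie on the open $b$ line, because a closed loop would give a trace of an odd number of $\gamma$ matrices. The renormalized Green functions therefore obey the non-anomalous chiral Ward identity: at $\epsilon=0$ the pseudoscalar function equals $i\gamma_5$ times the scalar one. Larin's renormalization is defined to ensure this.

In the effective theory the two sets of operators renormalize in the same way. For $O_3$ the counterterms do not depend on the Dirac structure. For $O_2$ the insertion of $i\gamma_5$ only rotates the index $i$ by $90^\circ$. Invariance under transverse rotations in $d-2$ dimensions, which holds in each collinear sector separately, forbids mixing of this vector bilinear with evanescent ones. Hence
\begin{equation}\label{chiral}
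\hat K_3^A=\hat K_3^H+O(\epsilon),\qquad \hat K_2^A(x)=\hat K_2^H(x)+O(\epsilon).
\end{equation}
In particular,
\[
r\equiv K_3^A/K_3^H=\hat K_3^A/\hat K_3^H=1+O(\epsilon).
\]

\medskip
\noindent\emph{Step 3. The endpoint singularities cancel in $d$ dimensions.}
Put $\delta K_i=K_i^A-rK_i^H$. Then $\delta K_3=0$ exactly, and (\ref{refac}) gives $\lb\delta\bar K_2\rb=0$. The soft-quark term and the subtraction term both drop out of the combination
\begin{equation}\label{diff}
F_A^{\rm bare}-rF_H^{\rm bare}=\delta K_1S_1+2\int_0^1dx\,\delta K_2(x)\,S_2(x).
\end{equation}
We used the symmetry $x\to1-x$ to rewrite the integral. The $1/x$ and $1/(1-x)$ singularities of $\delta K_2$ have cancelled. The integrand is now at most logarithmic at the endpoints, so the integral converges at each order in $a$ and $\epsilon$.

\medskip
\noindent\emph{Step 4. The collinear term vanishes.}
Equation (\ref{diff}) is an ordinary convergent factorization formula. Remove the infrared factor common to both amplitudes, and insert
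\[
S_1=Z_{11}\hat S_1,\qquad S_2=Z_{22}\otimes\hat S_2+Z_{21}\hat S_1 .
\]
This gives
\begin{equation}\label{diffren}
F_A-rF_H=\delta\hat K_1\,\hat S_1+2\int_0^1dx\,\big[\hat K_2^A(x)-r\hat K_2^H(x)\big]\hat S_2(x),
\end{equation}
with $\delta\hat K_1=\delta K_1Z_{11}+2\int_0^1dx\,\delta K_2Z_{21}$.

By the renormalized form of (\ref{refac}), the square bracket is again at most logarithmic at the endpoints. By (\ref{chiral}) it is $O(\epsilon)$. Since $\hat S_2$ is finite, the integral vanishes as $\epsilon\to0$. The left side tends to $F_A-F_H$, so $\delta\hat K_1$ has a finite limit.

The coefficient $\delta\hat K_1$ is built from hard integrals and $\overline{\rm MS}$ counterterms. It is therefore $\mb(\mu)/s$, from the Yukawa coupling and the normalization, times a series in $a_5$ and $L_h$. Using $\hat S_1\propto\mb(\mu)U$ and $U={\cal G}/C_G$, we obtain (\ref{main}). Equation (\ref{LO}) fixes $\rho=1+O(a_5)$.

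\medskip
\noindent\emph{Step 5. The two-loop coefficient.}
We expand the exact results of Harlander and Kant, Eqs.~(2.8), (2.20), (3.7) and (3.8) of \cite{HK}, to first order in their variable $\theta\simeq-m^2/s$, with $\ln\theta=-L$. Their functions $B_1^\phi$ multiply $\alpha_s/2\pi$ in $F_\phi/{\cal G}$. Their photon functions $C_1^\phi$ multiply $\alpha_s/\pi$ and give the part proportional to $C_F$. The mass in these expressions is the pole mass; this and the normalization can be confirmed against Eq.~(2.22) of \cite{LNSW}. The result is
\begin{equation}\label{two}
\begin{aligned}
\frac{F_A}{\cal G}&=-\frac{T_Fm^2}{s}\big[L^2+aX\big],\\
\frac{F_H}{\cal G}&=-\frac{T_Fm^2}{s}\big[L^2-4+a\,(X+24C_FL-40C_F-24C_A)\big],
\end{aligned}
\end{equation}
with the same polynomial in both lines:
\begin{align*}
X={}&\frac{C_A-C_F}{6}L^4-2C_FL^3+\Big[\Big(2+\frac{2\pi^2}{3}\Big)C_A-\frac{4\pi^2}{3}C_F\Big]L^2\\
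&+\Big[\Big(32\zeta_3+\frac{4\pi^2}{3}\Big)C_F-24\zeta_3C_A\Big]L
+\Big(8\zeta_3-\frac{2\pi^4}{5}\Big)C_F+\Big(24\zeta_3+\frac{16\pi^4}{45}\Big)C_A .
\end{align*}
The difference of the two lines is
\[
\frac{F_H-F_A}{\cal G}=\frac{4T_Fm^2}{s}\big[1+a(10C_F+6C_A-6C_FL)\big].
\]
Substituting $m^2=\mb^2(\mu)[1+aC_F(8-6L_m)]$ gives (\ref{rho}) and completes the derivation. $\square$

\medskip
Step 5 is also an independent test of Steps 1--4. The theorem requires the $L^4$, $L^3$ and $L^2$ terms to cancel. It also requires the remaining single logarithm to be exactly that of the running mass. All these conditions are met.

The main consequence is seen at $\mu^2=-s$. There $\rho=\sum_n\rho_na_5^n$ has constant coefficients, with $\rho_0=1$ and $\rho_1=42$. Write
\[
F_\phi=\frac{T_F\mb^2(\mu)}{s}\,{\cal G}\sum_{n\ge0}a_5^n\,f_\phi^{(n)}(L).
\]
Then
\begin{equation}\label{logs}
f_A^{(n)}(L)=f_H^{(n)}(L)-4\rho_n\qquad\text{for every }n .
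\end{equation}
The two polynomials have degree $2n+2$ and differ only in their constant terms. Every resummation of the scalar logarithms, including the three towers of \cite{LNSW}, therefore gives the pseudoscalar logarithms to the same accuracy.

The same steps apply to the decays into two photons, starting from the factorization theorem of \cite{LN,LMNW}. In that case ${\cal G}$ is replaced by $1$ and $\rho_1=18C_F$.

\subsection{The pseudoscalar amplitude at three loops}

The three-loop scalar amplitude of \cite{HPU,CN} is expressed through the pole mass and the coupling $a$. To bring (\ref{main}) into this form we need $U$ and $\mb^2/m^2$ through order $a^2$. The couplings are related by $a_5=a(1-\frac43T_FaL_m+\dots)$.

The factor $U$ has no term of order $a$, because the $b$ loop on the gluon legs cancels the factor $a_5/a$. Its evolution is the difference of the anomalous dimensions below and above the $b$ threshold:
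\[
\frac{d\ln U}{d\ln\mu}=\Gamma_{n_l}(a)-\Gamma_{n_l+1}(a_5).
\]
We take the anomalous dimensions from Eqs.~(2.17) and (2.20) of \cite{CN} and subtract the running of the factor $\alpha_s$:
\begin{align*}
\Gamma_n(a)={}&4C_AL_h\Big\{a+a^2\Big[\Big(\frac{67}{9}-\frac{\pi^2}{3}\Big)C_A-\frac{20}{9}T_Fn\Big]\Big\}\\
&+a^2\Big[\Big(-\frac{772}{27}+\frac{11\pi^2}{9}+4\zeta_3\Big)C_A^2+\Big(\frac{152}{27}-\frac{4\pi^2}{9}\Big)C_AT_Fn\Big].
\end{align*}
For $U=1+a^2U_2$ this gives
\[
\frac{dU_2}{d\ln\mu}=C_AT_F\Big[\Big(\frac{16}{3}L_m+\frac{80}{9}\Big)L_h-\frac{152}{27}+\frac{4\pi^2}{9}\Big].
\]

The boundary value at $\mu=m$ is $-\frac{112}{27}C_AT_FL$ plus a constant. This follows from the soft function in Eq.~(2.4) of \cite{WXYY}. The $\zeta_2$ term there cancels against the $O(\epsilon)$ part of the decoupling relation in the infrared counterterm. Integrating,
\begin{align*}
U_2=C_AT_F\Big[&-\Big(\frac43L_m^2+\frac{40}{9}L_m+\frac{112}{27}\Big)L-\frac89L_m^3-\frac{20}{9}L_m^2\\
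&+\Big(\frac{76}{27}-\frac{2\pi^2}{9}\Big)L_m\Big]+{\rm const}.
\end{align*}
From now on $\mu^2=-s$, so that $L_m=-L$ and
\begin{equation}\label{U2}
U_2=C_AT_F\Big[-\frac49L^3+\frac{20}{9}L^2-\Big(\frac{188}{27}-\frac{2\pi^2}{9}\Big)L\Big]+{\rm const}.
\end{equation}

The mass runs according to $d\ln\mb/d\ln\mu=-6C_Fa_5-\gamma_1a_5^2$, with
\[
\gamma_1=3C_F^2+\frac{97}{3}C_FC_A-\frac{20}{3}C_FT_F(n_l+1).
\]
Integrating from $\mu=m$ and converting to $a$, with $b_0=\frac{11}{3}C_A-\frac43T_Fn_l$, we find
\begin{equation}\label{mass}
\ln\frac{\mb^2}{m^2}=-aC_F(8+6L)-a^2\big[b_0C_F(3L^2+8L)+4C_FT_FL^2+\gamma_1L+{\rm const}\big].
\end{equation}

The hard factor contributes
\begin{equation}\label{hard}
\ln(\rho\,C_G)=\Big(a+\frac43T_FL\,a^2\Big)\Big(18C_F+6C_A+\frac{\pi^2}{6}C_A\Big)+{\rm const}\cdot a^2 .
\end{equation}

Finally we pass to the Catani-subtracted form factors $F_\phi^I$ used in \cite{CN}. By Eq.~(2.24) of that paper, this divides both amplitudes by $1+aC_A\pi^2/6+{\rm const}\cdot a^2$. Adding the contributions (\ref{U2})--(\ref{hard}) and exponentiating gives
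\begin{equation}\label{three}
F_A^I=F_H^I-\frac{4T_Fm^2}{s}\big[1+a\,d_1+a^2d_2+O(a^3)\big],
\end{equation}
where $d_1=10C_F+6C_A-6C_FL$ and
\begin{align}
d_2={}&-\frac49C_AT_F\,L^3+\Big[18C_F^2-11C_FC_A+4C_FT_F(n_l-1)+\frac{20}{9}C_AT_F\Big]L^2\nonumber\\
&+\Big[-63C_F^2-\frac{293}{3}C_FC_A+\frac{52}{3}C_FT_Fn_l+\frac{92}{3}C_FT_F\nonumber\\
&\qquad+\Big(\frac{28}{27}+\frac{4\pi^2}{9}\Big)C_AT_F\Big]L+16\kappa .\label{d2}
\end{align}
The constant $\kappa$ contains $\rho_2$, which we have not calculated. For SU(3), the coefficients of $\alpha_s/\pi$ and $(\alpha_s/\pi)^2$ are
\begin{equation}\label{delta}
\begin{aligned}
\frac{d_1}{4}&=\frac{47}{6}-2L,\\
\frac{d_2}{16}&=-\frac{L^3}{24}+\frac{4n_l-17}{24}L^2+\Big(\frac{\pi^2-721}{24}+\frac{13n_l}{18}\Big)L+\kappa .
\end{aligned}
\end{equation}

The scalar input $F_H^I$ is the function ${\cal C}_I$ of \cite{CN}. Its expansion for small $m$ is in Appendix C of that paper, and its $n_l$ terms are in \cite{HPU}. The three-loop coefficients of $L^6$, $L^5$ and $L^4$ are the same for $A$ as for $H$. Those of $L^3$, $L^2$ and $L$ are shifted according to (\ref{three}). Six of the seven leading-power coefficients of the pseudoscalar amplitude are thus determined.

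Top-quark loops that do not touch the Higgs vertex first matter at three loops. For $m_t\sim M$ they belong to the hard coefficients and do not affect the chirality of the $b$ line. In the difference (\ref{three}) they only turn $\kappa$ into a function of $m_t^2/s$.

\subsection{The cross sections at large $\tan\beta$}

In the four-flavour scheme at fixed $m$, some parts of the cross section depend on the process only through the squared form factor. These are the virtual term of (\ref{xs}), the terms singular at partonic threshold \cite{Cat2}, and the terms singular for $p_t\to0$ \cite{Cat1}. For the pure bottom-loop contribution at equal boson masses, their ratio to all orders is
\begin{equation}\label{ratio}
\frac{\sigma_A}{\sigma_H}\bigg|_{\rm virt.,\,sing.}=\Big(\frac{g_b^A}{g_b^H}\Big)^2R,\qquad
R=\Big|1-\frac{4T_F\mb^2\rho\,{\cal G}}{s\,F_H}\Big|^2 .
\end{equation}
With (\ref{three}), this fixes the NNLO coefficient $C_2$ of the pseudoscalar bottom loop up to $\kappa$. For top--bottom interference, which is the main bottom-loop effect in $A\to Zh$ at small $\tan\beta$, the same $F_A$ is inserted into $|g_t^AF_{A,t}+g_b^AF_A|^2$.

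The table shows the size of the terms at the two ends of the mass range of \cite{OP}. It evaluates (\ref{LO}) and (\ref{delta}) for the illustrative values $m=4.75$ GeV and $\alpha_s=0.1$. The last two columns give the moduli of three-loop terms in $F_H^I-F_A^I$, relative to $|F_A^{(0)}|$.

\begin{center}
\begin{tabular}{ccccc}
\hline
$M$ (GeV) & $L$ & $R$ at LO & logarithms of $d_2$ & constant\\
\hline
300 & $8.29-i\pi$ & 1.079 & 1.4\% & $5.2\times10^{-5}\,|\kappa|$\\
1000 & $10.70-i\pi$ & 1.056 & 1.2\% & $3.3\times10^{-5}\,|\kappa|$\\
\hline
\end{tabular}
\end{center}

The undetermined constant would change the amplitude by one per cent only for $|\kappa|$ of about 200--300. The corresponding two-loop constant is $47/6$. We have no bound on $\kappa$.

\section{Conclusion}

We have shown that the bottom-loop amplitudes for $gg\to H$ and $gg\to A$ differ, at leading power and to all orders, by the squared running mass times a short-distance series times the gluon form factor. The soft-quark and collinear contributions, which generate the large logarithms, do not depend on the CP parity of the boson. The derivation is a factorization argument that builds on the scalar theorem of \cite{LNSW}, and it agrees with the exact two-loop amplitudes.

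This takes the pseudoscalar bottom loop beyond the NLO accuracy available in calculations such as \cite{OP}. All its three-loop logarithms are now determined, and the scalar resummations apply to it through (\ref{logs}).

Two ingredients of a complete NNLO prediction of $\sigma\times Br$ are not given here. One is the constant $\kappa$, a short-distance quantity that requires a three-loop calculation. The other is the contribution of hard real emission.

\end{document}
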